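\documentclass[twocolumn,10pt,aps,prl]{revtex4}
\usepackage{amsmath}
\begin{document}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\nh}{\hat{\mathbf{n}}}

\title{Finding the high-energy tail of the evaporated gas in vibro-fluidized granular matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a granular bed is shaken, a few grains move much faster and jump much higher than the rest. Fiscina and C\'aceres described them by a jumping model, which gives an exponential tail for the velocity distribution function (VDF). Later work on spatially homogeneous models with wall-like driving, based on an ansatz for the moments, predicted instead a tail $\exp[-{\rm const}\,V^{2}(\ln V)^{\theta}]$ with $\theta>0$. Here we determine the tail without any ansatz for inelastic hard spheres under gravity, driven only by an inelastic vibrating floor. We prove that in every axisymmetric steady state of the Enskog equation with finite moments, the fraction of grains faster than $V$ lies between two expressions of the form $\exp[-{\rm const}\,V^{2}\kappa^{-\log^{*}V}]$. In this formula $\kappa=(1+\alpha)/(3-\alpha)$, $\alpha$ is the restitution coefficient, and $\log^{*}V$ is the number of logarithms needed to bring $V$ down to $1$. The same law holds for the horizontal velocity, for the vertical velocity and, with the height in place of $V^{2}$, for the mass profile. The correction to the Gaussian is thus unbounded, but it grows more slowly than any fixed iterate of the logarithm. It comes from a hierarchy in which fast grains are accelerated by partners that are only logarithmically fast. Our lower bound also disproves the $(\ln V)^{\theta}$ law in the model for which it was proposed.
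\end{abstract}
\maketitle

The granular matter (GM) considered here is made of smooth spheres of diameter $D$ and mass $m$, under gravity $g$, on a vibrating floor. The system is horizontally uniform and open at the top, and we use units with $D=m=g=1$. The state of a grain is $x=(z,\bv)$, where $z\geq0$ is its height and $\bv=(\bu,w)$ has horizontal part $\bu$ and vertical part $w$. Between events $\dot z=w$ and $\dot w=-1$.

A grain reaching the floor with $w=-s$ keeps $\bu$ and leaves with a random vertical velocity $w'$, whose law depends on $s$. We ask only that
\begin{equation}
0<w'\leq rs+c_{0},\qquad {\rm Prob}(w'\geq w_{0})\geq p_{0}, \label{floor}
\end{equation}
with $0\leq r<1$ and $c_{0},w_{0},p_{0}>0$. As is customary, the displacement of the floor is neglected \cite{Kumaran,Brey}. A sawtooth floor with restitution $r$ obeys (\ref{floor}), and so does a sinusoidal floor met at a random phase. In the latter case $w'=rs+(1+r)W$, the floor velocity $W=A\omega\cos\omega t$ is sampled with weight $(s+W)_{+}$, and the impact is repeated if $w'\leq0$. One can then take $c_{0}=2w_{0}=(1+r)A\omega$ and $p_{0}=1/3$.

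Two grains $x,x_{*}$ can touch if $\zeta=z_{*}-z$ satisfies $|\zeta|<1$. Their line of centres is $\bn=(\sqrt{1-\zeta^{2}}\,\nh,\zeta)$, with $\nh=(\cos\phi,\sin\phi)$. If $q=(\bv-\bv_{*})\cdot\bn>0$ they collide according to
\begin{equation}
\bv'=\bv-bq\bn,\qquad \bv_{*}'=\bv_{*}+bq\bn, \label{rule}
\end{equation}
where $b=(1+\alpha)/2$ and $0\leq\alpha<1$. Writing $a=1-b$, the energy lost is $abq^{2}$. Let $f(S)$ be the fraction of grains whose state is in the set $S$. A grain at $x$ collides at the rate
\begin{equation}
\chi\,q_{+}\,d\phi\,f(dx_{*}),\qquad |\zeta|<1. \label{rate}
\end{equation}
The factor $\chi$ is the number of grains per unit area times the pair correlation at contact, which accounts for the excluded volume. It may depend on $f$, on $\bn$, on both heights and on both velocities. We require only that it be symmetric under exchange of the grains and lie between two positive constants. This covers the Enskog equation with a bounded contact factor, and also allows bounded violations of molecular chaos.

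By a steady state (s.s.) we mean a probability law $f$ that is invariant for a tagged grain moving by these rules, which is the probabilistic form of the stationary kinetic equation \cite{Tanaka}. We take $f$ to be symmetric under rotations about the vertical and to have finite moments of all orders. The last condition admits every stretched exponential, but excludes the power laws sustained by injection at infinite energy \cite{BenNaim}. We do not prove that a s.s. exists; our statements hold for every one. The letters $c,C$ denote positive constants that depend only on the model and on $f$, and may change from line to line.

The tail of the VDF in such a system has long been debated. Starting from a Fermi-like mass profile \cite{HH,FC05}, Fiscina and C\'aceres \cite{FC06} converted jump lengths into velocities by means of a fixed collision time, and obtained a tail that is exponential in the speed. Uniform white-noise heating gives $\exp(-{\rm const}\,V^{3/2})$ \cite{vNE}, a law that is rigorous for that forcing \cite{GPV,BGP}. It fits some experiments \cite{Menon}, although simulations under gravity show no single exponent \cite{Brey}. The closest earlier work is that of Prasad, Das, Sabhapandit and Rajesh \cite{Prasad}. For a homogeneous planar gas with dissipative, wall-like kicks they inserted an ansatz in the moment equations. They concluded that the logarithm of the VDF behaves as $-V^{2}(\ln V)^{\theta}$, with $\theta>0$, when the noise decays faster than a Gaussian.

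We shall confirm their power $V^{2}$ for the floor-driven gas and find a different correction. To write it, put $t_{0}=1$ and $t_{k+1}=e^{t_{k}}$, and let $\log^{*}y$ be the least $k$ with $y\leq t_{k}$.

The starting point is the largest energy that one grain can take from another. By (\ref{rule}) the components along $\bn$ obey $v_{n}'=av_{n}+bv_{*n}$, and the others are unchanged. With $\kappa=b/(1+a)$ we have $a^{2}+b^{2}/\kappa=1$, so the Cauchy--Schwarz inequality gives
\begin{equation}
|\bv'|^{2}\leq|\bv|^{2}+\kappa|\bv_{*}|^{2},\qquad \kappa=\frac{1+\alpha}{3-\alpha}<1, \label{kappa}
\end{equation}
in any Galilean frame. Equality holds when $\bv_{*}=-U\bn$ and $v_{n}=-aU/(1+a)$. The same number occurs in the moment ratios of \cite{Prasad}.

This suggests the following picture. A grain can reach a speed $V$ through many well-aimed collisions with partners of speed $U$. Each aim costs a power of $V$ in probability, which is negligible against the rarity of the partner once $U\geq\ln V$. Only a fraction $\kappa$ of the partner's energy is delivered, so the cost per unit energy at $V$ should be $1/\kappa$ times that at $\ln V$. We now prove that this cost can be attained, and afterwards that no other mechanism is cheaper.

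Two elementary facts will be needed. First, the total rate (\ref{rate}) is at most $C(1+|\bv|)$. Hence a grain whose speed stays below $V$ avoids collisions during a time $t$ with probability at least $e^{-C(1+V)t}$. Second, for any interval $I$ of heights,
\begin{equation}
f(z\in I)\leq C|I|^{1/2}. \label{slab}
\end{equation}
Indeed, one free flight spends at most $2\sqrt{2|I|}$ in $I$, and the mean number of flights per unit time is finite. For flights started by collisions this follows from (\ref{rate}). For those started by the floor, each impact gives $w'\geq w_{0}$ with probability at least $p_{0}$, and then either a collision or a time $2w_{0}$ precedes the next impact.

Let us begin the {\it lower bound} by locating the partners. The quantity $\sigma=\sqrt{w^{2}+2z}$ is constant in flight and equals the impact speed $s$. With $s_{1}=(c_{0}+2)/(1-r)$, condition (\ref{floor}) implies
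\begin{equation}
w'\leq\max(s,s_{1})-2. \label{contract}
\end{equation}
Put $z_{0}=\min(w_{0}^{2}/4,1/2)$ and define
\begin{align*}
P(U)&=f(U\leq|\bu|\leq2U,\ \sigma\leq s_{1}),\\
B_{U}&=\{U\leq|\bu|\leq2U,\ \sigma\leq s_{1}-2\}.
\end{align*}
Follow a grain counted in $P(U)$ during a time $3s_{1}$. With probability at least $p_{0}e^{-C(1+U)}$ it does not collide and is launched by the floor, before time $2s_{1}$, with $w_{0}\leq w'\leq s_{1}-2$. While rising it then spends at least $|I|/s_{1}$ in any interval $I\subset[0,z_{0}]$. In a s.s. the expected fraction of time spent in a set is its weight, so
\begin{equation}
f(B_{U},z\in I)\geq|I|\,Q(U),\quad Q(U)=e^{-C(1+U)}P(U). \label{partners}
\end{equation}

There is some $U_{0}>0$ with $P(U_{0})>0$. To see this, suppose first that $\bu=0$ for almost all grains. Then no collisions could occur, because each would create horizontal motion. The grains would bounce freely, and both the rising grains below $z_{0}/3$ and the falling grains in $[2z_{0}/3,z_{0}]$ would have positive weight. Such pairs have $q>0$ and do collide, a contradiction. Hence some annulus $U_{0}\leq|\bu|\leq2U_{0}$ has positive weight. By (\ref{contract}), finitely many collisionless bounces bring its grains to $\sigma\leq s_{1}$.

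Now take $U\geq U_{0}$ and $V\geq\max(2U,V_{0})$, with $V_{0}$ a large constant, and set
\[
\tau=V^{-4},\qquad N=\lceil V^{2}/(\kappa U^{2})\rceil .
\]
Start a grain in $B_{U}$ with $z\in[z_{0}/3,2z_{0}/3]$, and follow it through $N$ time slots of length $\tau$. We ask that in each slot it collide exactly once, with
\begin{gather}
x_{*}\in B_{U},\quad |\zeta|\leq\tau,\quad 0\leq\bu_{*}\cdot\nh+U\leq\tau,\nonumber\\
0\leq\bu\cdot\nh+aU/(1+a)\leq\tau. \label{aim}
\end{gather}
As long as $\sigma\leq s_{1}$, such a collision has $q=U/(1+a)+O(\tau)$. It changes $w$ by $O(\tau U)$ and raises $|\bu|^{2}$ by
\[
\frac{2ab+b^{2}}{(1+a)^{2}}\,U^{2}+O(\tau U)=\kappa U^{2}+O(\tau U).
\]
Over all the slots these errors, and the changes of $z$ and $\sigma$, add up to $O(1/V)$. The grain therefore stays in the region $z_{0}/4\leq z\leq3z_{0}/4$, $\sigma\leq s_{1}$, $U\leq|\bu|\leq2V$. It ends with $V\leq|\bu|\leq2V$, and so is counted in $P(V)$.

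In that region the last condition in (\ref{aim}) holds on a set of azimuths of measure at least $\tau/V$. By (\ref{partners}), the first two conditions select a weight of partners at least $2\tau Q(U)$. By axial symmetry, a fraction at least $\tau/(2\pi U)$ of these obey the third. Since $q\geq U/2$, the collisions (\ref{aim}) have a rate at least $c\tau^{3}Q(U)/V$. Each slot thus succeeds with conditional probability at least
\[
c\,\tau^{4}V^{-1}Q(U)\,e^{-CV\tau}\geq V^{-18}Q(U).
\]
The starting set has at least this weight too, and stationarity yields
\begin{equation}
P(V)\geq\left[V^{-18}Q(U)\right]^{N+1}. \label{climb}
\end{equation}

Write $\Lambda(V)=1-V^{-2}\ln P(V)$. Equation (\ref{climb}) with $U=U_{0}$ shows that $\Lambda$ is bounded on $[V_{0},e^{V_{0}}]$. With $V=e^{U}$ and $U\geq V_{0}$, using $N+1\leq V^{2}/(\kappa U^{2})+2$, it gives
\begin{equation}
\Lambda(e^{U})\leq\kappa^{-1}(1+C/U)\,\Lambda(U). \label{rec1}
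\end{equation}
Any $V\geq V_{0}$ is reached from that interval by at most $\log^{*}V$ exponentiations. The product of the factors $1+C/U$ along the way is bounded, so
\begin{equation}
P(V)\geq\exp\left(-CV^{2}\kappa^{-\log^{*}V}\right). \label{low}
\end{equation}

One more collision turns this motion upwards. Take a grain in $B_{V}$ with $z\in[z_{0}/2,3z_{0}/4]$. During a time $1/V$ let it collide exactly once, with a partner in $B_{U_{0}}$ below $z_{0}/4$ and with $\nh$ within $60^{\circ}$ of $\bu$. Here $q\geq cV$, so the event has probability at least $c$. Also $\zeta\leq-z_{0}/5$, so the grain leaves with $w\geq cV$ and $|\bv|\leq CV$. It then completes its flight without colliding with probability at least $e^{-CV^{2}}$. Therefore
\begin{equation}
f(w\geq cV)\geq cQ(V),\quad f(z\geq cV^{2})\geq e^{-CV^{2}}Q(V). \label{lowz}
\end{equation}
For a fixed large $V$ these grains cross all lower heights as they fall. Hence for any $z_{1}$ there is a bounded set of states $K$ such that
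\begin{equation}
\inf_{0\leq z\leq z_{1}}f(x_{*}\in K,\ |z_{*}-z|\leq1/2)>0. \label{present}
\end{equation}

For the {\it upper bound}, the obstacle is that a grain in high flight loses no energy, while the floor can supply some. Both difficulties are removed by using the shifted velocity $\tilde{\bv}=(\bu,w+1)$. With $c_{1}=(s_{1}-1)^{2}/2\geq1/2$, define
\begin{equation}
\En=\tfrac12|\bu|^{2}+\max\left\{z+\tfrac12(w+1)^{2},\,c_{1}\right\}. \label{energy}
\end{equation}
Call $H$ the set where the first entry of the maximum exceeds $c_{1}$. In flight $\dot{\En}=-1$ on $H$ and $\dot{\En}=0$ elsewhere. By (\ref{contract}), the floor never increases $\En$. Moreover $\En$ exceeds $z+|\tilde{\bv}|^{2}/2$ by an amount between $0$ and $c_{1}$. Labelling a colliding pair so that $\En_{*}\leq\En$, we get from (\ref{rule}) and (\ref{kappa})
\begin{align}
\En'+\En_{*}'&\leq\En+\En_{*}+2c_{1}-abq^{2}, \label{sum}\\
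\max(\En',\En_{*}')&\leq\En+\kappa\En_{*}+c_{1}. \label{max}
\end{align}
In the second line we used $\En_{*}+\kappa\En\leq\En+\kappa\En_{*}$.

In the spirit of the Povzner-type inequalities used for homogeneous gases \cite{GPV,BGP}, we estimate $Z(h)=\int e^{h\En}df$. It is not yet known to be finite, so we introduce a cutoff $R$ and the convex function $F$ with
\[
F(0)=0,\qquad F'(\En)=e^{h\min(\En,R)},\qquad h\geq0 .
\]
The mean of $F(\En)$ is finite and constant in time. Dropping the nonpositive contribution of the floor, and using the exchange symmetry of (\ref{rate}), we find
\begin{equation}
\int_{H}F'\,df\leq\int_{\En_{*}\leq\En}\chi q_{+}\,\Delta\;d\phi\,df_{*}\,df . \label{balance}
\end{equation}
Here $\Delta=F(\En')+F(\En_{*}')-F(\En)-F(\En_{*})$, the restriction $|\zeta|<1$ is understood, and pairs with $\En_{*}=\En$ count one half.

Call a collision {\it strong} if $abq^{2}\geq\En_{*}+2c_{1}+1$, and {\it grazing} otherwise. A convex function vanishing at $0$ is superadditive, so for strong collisions (\ref{sum}) gives
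\[
\Delta\leq F(\En-1)-F(\En)\leq-e^{-h}F'(\En).
\]
A grain outside $H$ has $z\leq c_{1}$, bounded $w$ and $|\bu|^{2}=2(\En-c_{1})$. Take its partners from (\ref{present}), with $\nh$ within $60^{\circ}$ of $\bu$. For large $\En$ these collisions have $q\geq c\sqrt{\En}$, so they are strong and their rate is at least $c\sqrt{\En}$. They contribute at most $-F'(\En)$ to the right side of (\ref{balance}) once $\En\geq Ce^{2h}$. We drop all the other strong collisions.

In a grazing collision $q$, $|\tilde{\bv}_{*}|$ and hence $|\tilde{\bv}\cdot\bn|$ are at most $C\sqrt{\En_{*}}$, because $\En_{*}\geq c_{1}$. Each of the two energies then changes by at most $C\En_{*}$, and (\ref{max}) gives
\begin{align*}
\Delta&\leq C\En_{*}F'(\En+\kappa\En_{*}+c_{1})\\
&\leq Ce^{hc_{1}}\En_{*}\,e^{\kappa h\min(\En_{*},R)}F'(\En).
\end{align*}
The last step also holds for $\En_{*}>R$, since then $\En>R$ and $F'$ is constant. Thus (\ref{balance}) becomes
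\begin{equation}
\int_{\En>E}F'\,df\leq\int G\,F'\,df,\qquad E\geq Ce^{2h}, \label{gain}
\end{equation}
where
\[
G(x)=Ce^{hc_{1}}\int_{\rm grazing}\En_{*}^{3/2}e^{\kappa h\min(\En_{*},R)}\,d\phi\,df_{*}.
\]

The function $G$ is small for energetic grains. We claim that, for $L\geq1$, the grazing configurations with $\En_{*}\leq L$ have $d\phi\,df_{*}$-measure at most $C(L/\En)^{1/8}$. It is enough to consider large $\En/L$. Contact requires $z\leq L+1$, so $|\tilde{\bv}|^{2}\geq\En$. The unit vector $\mathbf{k}=\tilde{\bv}/|\tilde{\bv}|$ then satisfies
\[
|\mathbf{k}\cdot\bn|=|\rho\cos(\phi-\phi_{0})+k_{z}\zeta|\leq\eta\equiv C\sqrt{L/\En}\leq1,
\]
with $\rho^{2}=(1-k_{z}^{2})(1-\zeta^{2})$. If $\rho\geq\sqrt{\eta}$, the allowed azimuths have measure at most $C\sqrt{\eta/\rho}\leq C\eta^{1/4}$. If $\rho<\sqrt{\eta}$, then $|k_{z}\zeta|\leq2\sqrt{\eta}$. In that case $|\zeta|\leq3\sqrt{\eta}$ when $k_{z}^{2}\geq1/2$, and $1-\zeta^{2}\leq2\eta$ otherwise. By (\ref{slab}) such partners have weight at most $C\eta^{1/4}$, which proves the claim. Introducing
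\[
T(L)=\int_{\En>L}\En^{3/2}e^{\kappa h\min(\En,R)}\,df,
\]
we conclude that $G\leq Ce^{hc_{1}}T(0)$ and
\[
G\leq Ce^{hc_{1}}\left[L^{3/2}e^{hL}(L/\En)^{1/8}+T(L)\right].
\]

Suppose now that $L\geq1$ and $E$ are chosen so that
\begin{equation}
e^{hc_{1}}T(L)\leq c,\qquad E\geq e^{C(1+h)L}, \label{choice}
\end{equation}
with $c$ small and $C$ large, both independent of $h$, $R$ and $L$. Then $G\leq1/2$ for $\En>E$, and that part of the right side of (\ref{gain}) is absorbed by the left side. On the remaining part $F'\leq e^{hE}$. Since $T(0)\geq c_{1}^{3/2}$, the truncated moment $Z_{R}(h)=\int F'df$ obeys
\begin{equation}
Z_{R}(h)\leq Ce^{h(E+c_{1})}\,T(0). \label{master}
\end{equation}

We first use (\ref{master}) to show that $Z$ is finite. H\"older's inequality gives $T(L)\leq Z_{R}(h)^{\kappa}M(L)$, where
\[
M(L)=\left(\int_{\En>L}\En^{3/(2-2\kappa)}df\right)^{1-\kappa}
\]
tends to $0$ as $L\to\infty$. For $h\leq1$ and $hE\leq1$, (\ref{master}) then implies $Z_{R}(h)^{1-\kappa}\leq C$, that is $Z_{R}(h)\leq\bar Z$ with $\bar Z\geq1$ independent of $h,R,L,E$. As long as $h\leq1$ and $Z_{R}(h)\leq2\bar Z$, one pair $L,E$ satisfies (\ref{choice}) for all $h$ and $R$. So for $h\leq1/E$ the inequality $Z_{R}\leq2\bar Z$ implies $Z_{R}\leq\bar Z$. As $Z_{R}$ is continuous in $h$ and $Z_{R}(0)=1$, we get $Z_{R}(1/E)\leq\bar Z$, and $R\to\infty$ gives $Z(1/E)<\infty$. Next, if $Z(h')<\infty$ for some $h'>\kappa h$, then $T(0)$ is bounded and $T(L)\to0$, uniformly in $R$. Equation (\ref{master}) gives $Z(h)<\infty$, and by iteration this holds for every $h$.

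We now find how fast $\ell(h)=\ln Z(h)$ can grow. Since $\En^{3/2}\leq e^{\En}$, we have $T(L)\leq e^{-L}Z(\kappa h+2)$. For $h\geq1$ we may therefore take $L=\ell(\kappa h+2)+Ch$ in (\ref{choice}), and (\ref{master}) gives
\begin{equation}
\ell(h)\leq\exp\left\{Ch\left[\ell(\kappa h+2)+h\right]\right\}. \label{rec2}
\end{equation}
This is the counterpart of (\ref{rec1}): one exponentiation for each factor $1/\kappa$. Put $h_{j}=\kappa^{-j}+2/(1-\kappa)$, so that $\kappa h_{j+1}+2=h_{j}$. Because $h_{j}$ grows only geometrically, there is an integer $i$ with $\ell(h_{0})\leq\sqrt{t_{i}}$ and
\[
Ch_{j+1}\left(\sqrt{t_{i+j}}+h_{j+1}\right)\leq t_{i+j}/2\quad\hbox{for all }j\geq0 .
\]
Induction in (\ref{rec2}) yields $\ell(h_{j})\leq\sqrt{t_{i+j}}$. Given a large $y$, choose $j=\log^{*}y-1-i$. Then $\ell(h_{j})\leq y$, and Markov's inequality gives
\begin{equation}
f(\En>y)\leq e^{-(h_{j}-1)y}\leq\exp\left(-cy\,\kappa^{-\log^{*}y}\right). \label{up}
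\end{equation}

The two bounds match. The quantities $|\bu|^{2}$, $w^{2}$, $|\bv|^{2}$ and $z$ are all at most $C\En$, and multiplying a large $y$ by a constant changes $\log^{*}y$ by at most $1$. We combine (\ref{up}) with (\ref{low}) and (\ref{lowz}), where $V$ is taken to be a suitable multiple of $\sqrt y$. This proves our result: {\it in every s.s., for $X$ equal to any of $|\bu|^{2}$, $w^{2}$, $|\bv|^{2}$ or $z$, and for all large $y$,}
\begin{equation}
c\;\leq\;\frac{-\ln f(X>y)}{y\left(\dfrac{3-\alpha}{1+\alpha}\right)^{\log^{*}y}}\;\leq\;C. \label{main}
\end{equation}
The floor, the number of grains, gravity and the excluded volume enter only through the constants. The base of the correction depends on $\alpha$ alone, and tends to the Maxwellian value $1$ as $\alpha\to1$.

It is instructive to apply the lower bound to the model of Prasad et al. \cite{Prasad}. There the velocities are planar, and pairs collide by (\ref{rule}), for either sign of $q$, at a rate proportional to $|\bv-\bv_{*}|^{\delta}$ with $\bn$ uniform on the circle. Each grain also receives kicks $\bv\to-r\bv+\boldsymbol{\xi}$ at a constant rate, where $\boldsymbol{\xi}$ is a nonzero isotropic noise. Take $\delta\geq0$ and any isotropic s.s. with a finite moment of order $\delta$, and put $Q(U)=P(U)=f(U\leq|\bv|\leq2U)$. The noise ensures that $P(U_{0})>0$ for some $U_{0}>0$. Use slots of length $\tau=V^{-4-\delta}$, with no kicks and with the two aiming conditions of (\ref{aim}). The aimed collisions have a rate at least $c\tau^{2}P(U)/V^{2}$, and all events together have a rate at most $CV^{\delta}$. Thus (\ref{climb}) holds with another constant in place of $18$, and (\ref{low}) follows as before.

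Since $\kappa^{-\log^{*}V}=o((\ln V)^{\theta})$ for every $\theta>0$, the logarithmic law in Eq.~(1) of \cite{Prasad} cannot be the asymptotic one. For $\delta=0$, $|r|<1$ and noise of finite variance this conclusion needs no hypothesis of existence. By the coupling argument of Tanaka \cite{Tanaka}, a collision multiplies the squared quadratic Wasserstein distance between two isotropic laws by at most $1-ab$, and a kick by at most $r^{2}$. The map that applies one event is then a contraction, and its fixed point is the s.s.

Building a tail by repeated collisions is a classical idea \cite{PW}, and it has been used for inelastic gases \cite{MM,AnLee}. When the two partners have comparable speeds it leads to lower bounds $\exp(-CV^{p})$ with $p>2$ \cite{AnLee}. The improvement in (\ref{low}) comes from taking $U=\ln V$, and (\ref{up}) shows that this choice is optimal up to a constant factor in the exponent.

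Equation (\ref{main}) also fixes the status of the jumping model \cite{FC06} within kinetic theory. The upper bound holds in any layer of positive weight, and in particular in the evaporated gas at the top of the bed. Neither the exponential tail nor the $3/2$ law can therefore persist at the highest speeds above an inelastic floor. The tail $e^{-\beta z}$ of the Fermi profile is much closer to the truth. The effective parameter $\beta(y)=-y^{-1}\ln f(z>y)$ does diverge, so no fixed global temperature describes the highest grains, but it diverges only as $\kappa^{-\log^{*}y}$. For $\alpha=0.9$ one has $1/\kappa\simeq1.1$, and $\log^{*}y\leq3$ up to $y\simeq3.8\times10^{6}$.

We remark that the result is asymptotic. We have not computed $c$ and $C$, nor the speed at which (\ref{main}) sets in, so it does not conflict with the fits of \cite{FC06,Menon} over their measured ranges. Its application to a dense bed rests on the assumed bounds on $\chi$, and friction and a perfectly elastic floor lie outside its scope. Within these limits, it determines the logarithm of the tail up to a constant factor, for both the VDF and the mass profile of vibrated GM.

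\end{document}
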